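\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathrm{R}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Sc}{\mathrm{S}}

\begin{document}

\title[Rigidity for Harmonic Weyl Curvature]{A Short Proof of Rigidity for Closed Manifolds with Harmonic Weyl Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Tran's theorem that a closed manifold with harmonic Weyl curvature and non-negative curvature operator is locally conformally flat or locally symmetric. One integral formula is applied twice, first to the Weyl tensor and then to the Riemann curvature. Neither the second Bianchi identity for the Weyl tensor nor the Derdzi\'nski--Roter theorem is needed.
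\end{abstract}
\maketitle
\tableofcontents

\section{\textbf{Introduction}}
In this note $(M^n,g)$ is a connected Riemannian manifold of dimension $n\geq 4$, with Riemann curvature $\RR$, Weyl tensor $\WW$, Ricci tensor $\Rc$, and scalar curvature $\Sc$. Writing $\delta$ for the divergence, one says that the curvature is harmonic if $\delta\RR=0$, and that the Weyl curvature is harmonic if $\delta\WW=0$. The second condition is the weaker one, since it allows $\Sc$ to vary.

By the work of S. Tachibana \cite{tachibana}, a closed manifold with harmonic curvature and non-negative curvature operator is locally symmetric. H. Tran \cite[Theorem 1.1]{tran} extended this to harmonic Weyl curvature, and our purpose is to simplify the proof of that extension.

\begin{theorem}[Tran]
\label{main}
Suppose that $(M^n,g)$, $n\geq 4$, is closed, that $\delta\WW=0$, and that the curvature operator is non-negative. Then $\WW\equiv 0$ or $\nabla\RR\equiv 0$. That is, $(M,g)$ is locally conformally flat or locally symmetric.
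\end{theorem}

\begin{remark}
The statement in \cite{tran} is for $n\geq 5$, dimension four being covered by M. Micallef and M. Wang \cite{mw}. The proof below treats all $n\geq 4$ alike. We do not address the pinching and integral gap theorems of \cite{tran}.
\end{remark}

\begin{remark}
Weaker assumptions on the curvature operator were later considered by P. Petersen and M. Wink \cite{pw}, by G. Colombo, M. Mariani, and M. Rigoli \cite{cmr}, and, for Einstein metrics, by X. Li and Petersen \cite{lp}. For the curvature operator of the second kind, see \cite{fl}.
\end{remark}

The proofs of Theorem \ref{main} known to us have three steps. First, one shows that a harmonic Weyl tensor satisfies the second Bianchi identity. Next, one derives a Bochner formula and concludes that $\nabla\WW=0$. In \cite{tran} this goes through the algebra of $\WW^2+\WW^\sharp$ and an inequality of Tachibana. The shortest treatment we know, \cite[Section 3]{pw}, uses the Lichnerowicz Laplacian and the computations of \cite[Chapter 9]{petersen}. Finally, one quotes the theorem of W. Roter, published with A. Derdzi\'nski \cite[Theorem 2]{dr}, that a Riemannian metric with $\nabla\WW=0$ has $\WW=0$ or $\nabla\RR=0$.

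We omit the first step and avoid the theorem quoted in the last. Our tool is the following formula, in which $\lambda_\alpha$ are the eigenvalues of the curvature operator and $\omega^\alpha$ are corresponding orthonormal eigenforms, acting on tensors as derivations.

\begin{theorem}
\label{formula}
If $(M^n,g)$, $n\geq 4$, is closed and $T$ is either $\WW$ or $\RR$, then
\begin{equation}
\label{integral}
\int_M|\nabla T|^2+\frac12\int_M\sum_\alpha\lambda_\alpha|\omega^\alpha\cdot T|^2
=2\int_M\langle\delta T,\delta\RR\rangle .
\end{equation}
\end{theorem}

\begin{remark}
Our contribution to (\ref{integral}) is only its derivation. For $T=\RR$ it is the identity of A. Lichnerowicz that is used in \cite{tachibana}. For $T=\WW$ it is a form of \cite[Theorem 1.3]{tran}; see also Y. Homma \cite[Example 8.5]{homma}. Writing the curvature term as a weighted sum of squares goes back to Tachibana and W. Poor \cite{poor}, and we use the formalism of \cite{petersen,pw}.
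\end{remark}

There are two ideas. The first is to pair $\nabla\WW$ with $\nabla\RR$ rather than with itself. By orthogonality the value is the same, but now the ordinary Bianchi identity can be used on one factor and $\delta\WW=0$ on the other. The second is to use (\ref{integral}) twice. Once $\WW$ is parallel, the divergence of its Ricci identity says that $\WW$ is fixed by the rotations in every plane containing $\nabla\Sc$. So either $\WW$ vanishes, or $\Sc$ is constant and (\ref{integral}) with $T=\RR$ finishes the proof.

That a parallel, non-zero Weyl tensor forces constant scalar curvature is a result of E. G{\l}odek \cite{glodek}. We prove it in a few lines in Lemma \ref{scalar}; we have not compared this proof with the original and claim no priority for it. Differentiating the Ricci identity and studying the annihilator of $\WW$ is also the method of S. Rankin and I. Terek \cite{rt}, who prove a symplectic analogue of Roter's theorem and suggest a Riemannian version. Here a single trace of the differentiated identity suffices.

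Section \ref{prelim} fixes conventions and recalls some textbook identities. Theorem \ref{formula} is proved in Section \ref{pairing} and Theorem \ref{main} in Section \ref{rigidity}.

\section{\textbf{Preliminaries}}
\label{prelim}
Our conventions are these.
\begin{itemize}
\item Components refer to an orthonormal frame $\{e_i\}$, and repeated Latin indices are summed. The inner product of two tensors is the sum over all components.
\item $\RR_{1212}$ is a sectional curvature, and $\Rc_{jl}=\RR_{ijil}$.
\item The divergence of a four-tensor is $(\delta T)_{jkl}=\nabla_iT_{ijkl}$.
\item Two-forms are identified with skew-symmetric matrices, with $(u\wedge v)_{kl}=u_kv_l-u_lv_k$. On two-forms only, the inner product is scaled so that $\{e_i\wedge e_j\}_{i<j}$ is orthonormal.
\end{itemize}

\subsection{Algebraic Curvature}
The derivative of the action of $SO(n)$ on tensors is an action of $\wedge^2=\mathfrak{so}(n)$ by derivations. On four-tensors it reads
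\[
(\omega\cdot T)_{ijkl}=\omega_{im}T_{mjkl}+\omega_{jm}T_{imkl}+\omega_{km}T_{ijml}+\omega_{lm}T_{ijkm}.
\]
It preserves the symmetries of an algebraic curvature tensor. If $T$ and $U$ both have those symmetries, the four terms contribute equally to the product with $U$, so
\begin{equation}
\label{four}
\langle\omega\cdot T,U\rangle=4\,\omega_{im}T_{mjkl}U_{ijkl}.
\end{equation}

Let $\RR(e_i,e_m)$ be the two-form with components $\RR_{imkl}$. Diagonalizing the curvature operator at a point gives $\RR_{imkl}=\sum_\alpha\lambda_\alpha\omega^\alpha_{im}\omega^\alpha_{kl}$. Hence the Ricci identity takes the form
\begin{equation}
\label{ricci}
\nabla_i\nabla_mT-\nabla_m\nabla_iT=\RR(e_i,e_m)\cdot T=\sum_\alpha\lambda_\alpha\,\omega^\alpha_{im}\,(\omega^\alpha\cdot T).
\end{equation}
The eigenforms are only used at one point at a time, so their regularity plays no role.

\subsection{Curvature Decomposition}
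For a symmetric two-tensor $h$, put $(h\circ g)_{ijkl}=h_{ik}g_{jl}+h_{jl}g_{ik}-h_{il}g_{jk}-h_{jk}g_{il}$. The Weyl tensor is the totally trace-free tensor defined by
\begin{equation}
\label{decomp}
\RR=\WW+\frac{\Rc\circ g}{n-2}-\frac{\Sc\,g\circ g}{2(n-1)(n-2)}.
\end{equation}
Let $D$ stand for $\nabla_m$ or for the action of a two-form. Then $D$ is a derivation which annihilates $g$ and commutes with traces. Thus $D\WW$ is trace-free while $D(\RR-\WW)$ has the form $h\circ g$, and the two are orthogonal. Therefore,
\begin{equation}
\label{orth}
\langle DT,D\RR\rangle=|DT|^2\qquad\text{for } T=\WW \text{ and, trivially, for } T=\RR.
\end{equation}

We also recall the usual relation between the two divergences. The contracted Bianchi identities are $(\delta\RR)_{jkl}=\nabla_k\Rc_{jl}-\nabla_l\Rc_{jk}$ and $\nabla_i\Rc_{ik}=\frac12\nabla_k\Sc$. With $Q_{jkl}=(\nabla\Sc\wedge e_j)_{kl}$, we thus have $\delta(\Rc\circ g)=\delta\RR+\frac12Q$ and $\delta(\Sc\,g\circ g)=2Q$. So the divergence of (\ref{decomp}) is
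\begin{equation}
\label{div}
(\delta\RR)_{jkl}=\frac{n-2}{n-3}(\delta\WW)_{jkl}+\frac{1}{2(n-1)}(\nabla\Sc\wedge e_j)_{kl}.
\end{equation}

\section{\textbf{The Integral Formula}}
\label{pairing}
In this section no assumption is made on the divergence or on the sign of the curvature.

\begin{proof}[Proof of Theorem \ref{formula}]
The second Bianchi identity is $\nabla_m\RR_{ijkl}=\nabla_i\RR_{mjkl}-\nabla_j\RR_{mikl}$. Since $T_{ijkl}$ is skew in $i,j$, equation (\ref{orth}) gives
\[
\tfrac12|\nabla T|^2=\tfrac12\nabla_mT_{ijkl}\nabla_m\RR_{ijkl}=\nabla_mT_{ijkl}\nabla_i\RR_{mjkl}.
\]
We integrate by parts and commute the derivatives by (\ref{ricci}):
\begin{align*}
\frac12\int_M|\nabla T|^2&=-\int_M\RR_{mjkl}\nabla_i\nabla_mT_{ijkl}\\
&=-\int_M\RR_{mjkl}\nabla_m(\delta T)_{jkl}-\int_M\sum_\alpha\lambda_\alpha\,\omega^\alpha_{im}\RR_{mjkl}(\omega^\alpha\cdot T)_{ijkl}.
\end{align*}
After another integration by parts, the first term is $\int_M\langle\delta\RR,\delta T\rangle$. In the second, (\ref{four}) and (\ref{orth}) show that, for each $\alpha$,
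\[
\omega^\alpha_{im}\RR_{mjkl}(\omega^\alpha\cdot T)_{ijkl}
=\tfrac14\langle\omega^\alpha\cdot\RR,\omega^\alpha\cdot T\rangle
=\tfrac14|\omega^\alpha\cdot T|^2. \qedhere
\]
\end{proof}

\section{\textbf{Rigidity}}
\label{rigidity}
One local fact links the two applications of the formula.

\begin{lemma}[G{\l}odek]
\label{scalar}
If $\nabla\WW\equiv 0$, then $\WW$ vanishes at every point where $\nabla\Sc\neq 0$.
\end{lemma}

\begin{proof}
By (\ref{ricci}), the tensor $\RR(e_i,e_j)\cdot\WW$ vanishes identically. Take its divergence in the index $i$. As $\WW$ is parallel, the result is $(\nabla_i\RR)(e_i,e_j)\cdot\WW=0$. By (\ref{div}), this says
\[
(\nabla\Sc\wedge e_j)\cdot\WW=0\qquad\text{for all } j.
\]
At a point where $\nabla\Sc\neq0$, choose $e_1$ in its direction. The two-forms annihilating $\WW$ form a Lie algebra. It contains every $e_1\wedge e_j$, hence also $[e_1\wedge e_j,e_1\wedge e_k]=e_k\wedge e_j$ for $j,k>1$, and so it is all of $\mathfrak{so}(n)$. Thus $\WW$ is $SO(n)$-invariant at this point, and its sectional curvatures are all equal. They are zero because $\WW$ is trace-free. An algebraic curvature tensor is determined by its sectional curvatures, so $\WW=0$ there.
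\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\delta\WW=0$ and all $\lambda_\alpha\geq0$, formula (\ref{integral}) with $T=\WW$ gives $\nabla\WW\equiv0$. In particular, $|\WW|$ is constant. If it is zero, then $g$ is locally conformally flat by the classical Weyl--Schouten criterion. Otherwise $\nabla\Sc\equiv 0$ by Lemma \ref{scalar}, and then $\delta\RR=0$ by (\ref{div}). Now (\ref{integral}) with $T=\RR$ gives $\nabla\RR\equiv0$, so $g$ is locally symmetric.
\end{proof}

\end{document}
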